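\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\ind}{\mathds 1}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\eeta}{\boldsymbol\eta}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\hS}{\widehat S}
\newcommand{\LGHT}{\widehat{\boldsymbol L}{}^{\rm GHT}}

\title{A short proof of the risk bound for group hard thresholding\\ of sparse Poisson means}
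\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent $p$-dimensional vectors of scaled Poisson counts, all but $s$ of which have a known background mean. Collier and Dalalyan bounded the risk of group hard thresholding, as an estimator of the sum of the means, by a quantity of order $\sigma^2(sp+s^2\sqrt p\,\log^{3/2}(np))$. We give a short self-contained proof of this bound, with no loss in the constants. A bias--variance decomposition reduces the problem to a single column, which is then handled by one Poisson summation by parts. No random matrix, truncation or exponential inequality is needed. We also show that the original statement requires a correction: its small-noise condition must bear on the intensity that calibrates the threshold. Our theorem covers both ways of making this correction.
\end{abstract}

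\section{Introduction and problem formulation}

For $\bnu\in(0,\infty)^p$, write $\mathcal P_p(\bnu)$ for the law of a vector of independent Poisson variables with means $\nu_1,\dots,\nu_p$. In the model of \citet{CD}, one observes independent vectors
\[
\bX_i\sim\sigma^2\,\mathcal P_p(\sigma^{-2}\bmu_i),\qquad i\in[n]=\{1,\dots,n\}.
\]
The noise level $\sigma>0$ and a background vector $\bmu_0\in(0,\infty)^p$ are known, whereas the matrix $\bfM=[\bmu_1,\dots,\bmu_n]$ is not.

\medskip\noindent
\textbf{Assumption (S):} \emph{the set $S=\{i\in[n]:\bmu_i\ne\bmu_0\}$ has cardinality $s\ge1$.}

\medskip
One should think of $s$ as much smaller than $n$, although the proofs do not need this. The quantity to be estimated is
\[
\bL(\bfM)=\sum_{i\in[n]}(\bmu_i-\bmu_0).
\]
Put $\mu_\infty=\max_{0\le i\le n}\|\bmu_i\|_\infty$, which is the largest entry of $\bfM$ whenever $s<n$. Adding up all the vectors $\bX_i-\bmu_0$ gives a quadratic risk of at most $\mu_\infty\sigma^2np$. An oracle that adds only those with $i\in S$ has risk at most $\mu_\infty\sigma^2sp$. The main theorem of \citet[Section~2, Theorem~1]{CD} asserts that a thresholding rule, which does not know $S$, has risk at most
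\begin{equation}\label{CDbound}
\mu_\infty\sigma^2\big(170\,s^2\sqrt p\,\log^{3/2}(2np)+6sp\big).
\end{equation}
This note answers the following question in the affirmative.

\medskip\noindent
\textbf{Question (Q):} \emph{can \eqref{CDbound} be derived by an elementary computation on one column at a time?}

\medskip
The statement itself needs some care, because it is false as printed. It places a small-noise condition on $\mu_\infty$, while its threshold is calibrated by $\|\bmu_0\|_\infty$, which can be much smaller. We give a counterexample, and we prove \eqref{CDbound} under both natural repairs: keeping the threshold and placing the condition on $\|\bmu_0\|_\infty$, or keeping the condition and raising the threshold. The first repair is the setting in which the original argument applies. The restriction $s\ge1$ is implicit in the original and cannot be dropped, since \eqref{CDbound} vanishes at $s=0$ and the risk does not.

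\subsection{Relation to previous work}

The only earlier proof of \eqref{CDbound} that we know is the original one, which we cite in its arXiv version. It splits the error into three random sums. The noise in the correctly selected columns is bounded through the spectral norm of a random matrix, and that norm through a fourth-moment computation. The missed columns are treated by expanding a square. The false selections require a deviation lemma, proved by truncating each coordinate, applying the inequalities of Hoeffding and Bennett with a union bound, and tuning the truncation level. The Gaussian version of the problem is studied in \citet{CDGauss}, and its scalar case in \citet{CCT}.

We keep the expansion of the square and replace the other two arguments. The random matrix is unnecessary because each column is selected on the basis of its own entries, so that the errors of different columns are independent. The deviation lemma gives way to a moment bound, which follows from the fact that adding one count changes the test statistic by exactly twice the corresponding noise coordinate.

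The tools are classical. The bias--variance decomposition is routine for sums of thresholded variables, and the bound \eqref{trunc} on a truncated mean is standard in robust estimation; see, e.g., \citet{SCV}. The summation by parts \eqref{chen} is the identity of \citet{Chen}, and its consequence \eqref{ibp} is an instance of the Poisson integration by parts used by \citet{PSTU}. The idea of inserting a power function in such an identity and applying H\"older's inequality is taken from \citet[Theorem~1.5(iii)]{Chatterjee}. Moment inequalities are closed by self-bounding in \citet{BBLM} and, on the Poisson space, in \citet{GST}. Our test statistic is a double Poisson integral, so the order of magnitude of its moments also follows from the general results of \citet{HRB} and \citet{AK}. None of these results is assumed below.

\subsection{Agenda}

Section~\ref{sec:GHT} states and proves the risk bound. Section~\ref{sec:lower} gives the counterexample to the printed statement. Section~\ref{sec:conc} records a sharper rate that comes out of the same proof. The only lemma is proved in Section~\ref{sec:lemma}.

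\subsection{Notation}

We write $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the usual norms on $\mathbb R^p$, and $\be_1,\dots,\be_p$ for the canonical basis. For a real random variable $Z$, we set $\|Z\|_{L^q}=(\E|Z|^q)^{1/q}$. We twice use the fact that, for $a,b\ge0$,
\begin{equation}\label{quad}
x^2\le a+bx\quad\Longrightarrow\quad x\le\sqrt a+b.
\end{equation}

\section{Group hard thresholding estimator}\label{sec:GHT}

Given $\lambda>0$, the estimator of \citet{CD} is
\begin{equation}\label{GHT}
\LGHT=\sum_{i\in\hS}(\bX_i-\bmu_0),\qquad
\hS=\big\{i\in[n]:\|\bX_i-\bmu_0\|_2^2\ge\sigma^2(\|\bX_i\|_1+\lambda)\big\}.
\end{equation}

\begin{theorem}\label{main}
Let $s\ge1$, and let $m$ be any number such that
\begin{equation}\label{cond}
\max\big\{\|\bmu_0\|_\infty,\ 6\sigma^2\log(2n)\big\}\le m\le\mu_\infty .
\end{equation}
Then the estimator \eqref{GHT} with $\lambda=40\,m\sqrt p\,\log^{3/2}(2np)$ satisfies
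\[
\E\big\|\LGHT-\bL(\bfM)\big\|_2^2\le\mu_\infty\sigma^2\big(170\,s^2\sqrt p\,\log^{3/2}(2np)+5sp\big).
\]
\end{theorem}

To compare this with the original, consider the small-noise condition
\begin{equation}\label{C}
\sigma^3a^{-3/2}\le40\log^{3/2}(2np)\le0.9\,\sigma^{-3}a^{3/2},
\end{equation}
which implies $a\ge12\sigma^2\log(2np)$. The printed statement takes $m=\|\bmu_0\|_\infty$ and assumes \eqref{C} for $a=\mu_\infty$. Its proof, however, applies the deviation lemma to the background columns, and this requires \eqref{C} for $a=\|\bmu_0\|_\infty$. Theorem~\ref{main} covers both consistent readings.
\begin{itemize}
\item If \eqref{C} holds for $a=\|\bmu_0\|_\infty$, or merely if $\|\bmu_0\|_\infty\ge6\sigma^2\log(2n)$, then $m=\|\bmu_0\|_\infty$ is admissible. We obtain \eqref{CDbound} for exactly the original estimator.
\item If \eqref{C} holds only for $a=\mu_\infty$, as printed, then \eqref{CDbound} holds with $m=\mu_\infty$. It also holds with $m$ equal to the left-hand side of \eqref{cond}, which involves only known quantities.
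\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
After dividing the observations, the intensities, $m$ and $\lambda$ by $\sigma^2$, we may assume that $\sigma=1$. Set
\[
\btheta_i=\bmu_i-\bmu_0,\qquad\bxi_i=\bX_i-\bmu_i,\qquad R_i=\|\bxi_i\|_2,\qquad W_i=R_i^2-\|\bX_i\|_1 .
\]
We will apply to each column the following lemma, proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem}
Let $\eeta\sim\mathcal P_p(\bnu)$ with $\|\bnu\|_\infty\le\bar\nu$, and put $R=\|\eeta-\bnu\|_2$ and $W=R^2-\|\eeta\|_1$. Then $\E W^2\le2p\bar\nu^2$ and, for every real $q$ with $2\le q\le\bar\nu/3$,
\[
\|R\|_{L^q}\le2\sqrt{\bar\nu}\,(\sqrt p+\sqrt q),\qquad\|W\|_{L^q}\le4\bar\nu\,(\sqrt{pq}+q).
\]
\end{lemma}

\emph{Reduction to one column.}
Let $A_i$ be the event that $i$ belongs to exactly one of $S$ and $\hS$, and let $\pi_i=\P(A_i)$. The error $\LGHT-\bL(\bfM)$ is the sum of the independent vectors
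\[
\bD_i=\bxi_i\ind_{\{i\in\hS\}}-\btheta_i\ind_{\{i\notin\hS\}},\qquad i\in[n].
\]
For a unit vector $\bu$ we have $\E(\bu^\top\bxi_i)^2\le\mu_\infty$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{trunc}
\big\|\E[\bxi_i\ind_{A_i}]\big\|_2=\sup_{\|\bu\|_2=1}\E[\bu^\top\bxi_i\ind_{A_i}]\le\sqrt{\mu_\infty\pi_i}.
\end{equation}
Define
\[
v_i=\E\big[R_i^2\ind_{\{i\in\hS\}}\big],\qquad b_i=\sqrt{\pi_i}\,\big(\sqrt{\mu_\infty}+\|\btheta_i\|_2\big).
\]
Then $\E\|\bD_i\|_2^2=v_i+\pi_i\|\btheta_i\|_2^2\le v_i+b_i^2$. Since $\bxi_i$ is centered, we also have $\E\bD_i=\pm\E[\bxi_i\ind_{A_i}]-\pi_i\btheta_i$, so $\|\E\bD_i\|_2\le b_i$ by \eqref{trunc}. Independence now yields
\begin{equation}\label{bv}
\E\big\|\LGHT-\bL(\bfM)\big\|_2^2
=\sum_i\E\|\bD_i\|_2^2+\sum_{i\ne k}(\E\bD_i)^\top\E\bD_k
\le\sum_iv_i+\Big(\sum_ib_i\Big)^2 .
\end{equation}

\emph{Signal columns.}
For $i\in S$, we have $A_i=\{\|\btheta_i\|_2^2<\lambda-W_i-2\btheta_i^\top\bxi_i\}$. Integrate this inequality over $A_i$, and use \eqref{trunc} and Lemma~\ref{lem} with $\bar\nu=\mu_\infty$. The number $y=\sqrt{\pi_i}\,\|\btheta_i\|_2$ then satisfies
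\[
y^2\le\lambda+\E|W_i|+2\sqrt{\mu_\infty}\,y\le\lambda+\mu_\infty\sqrt{2p}+2\sqrt{\mu_\infty}\,y .
\]
Together with \eqref{quad} and $\E R_i^2=\|\bmu_i\|_1$, this gives
\begin{equation}\label{signal}
b_i\le\big(\lambda+\mu_\infty\sqrt{2p}\big)^{1/2}+3\sqrt{\mu_\infty},\qquad v_i\le\mu_\infty p\qquad(i\in S).
\end{equation}

\emph{Background columns.}
Let $i\notin S$, so that $n\ge2$ and $A_i=\{W_i\ge\lambda\}$. By \eqref{cond}, Lemma~\ref{lem} applies with $\bar\nu=m$ and $q=2\log(2n)$. Since $\log(2np)\ge1$ and $4e(\sqrt2+2)<40$, we have
\begin{equation}\label{lam}
\lambda\ge4e\,m(\sqrt{pq}+q),
\end{equation}
and hence $\lambda\ge e\|W_i\|_{L^q}$. The inequalities of Markov and H\"older give
\[
\pi_i\le e^{-q}=\frac1{4n^2},\qquad
v_i\le\|R_i\|_{L^q}^2\,\pi_i^{1-2/q}\le8m(p+q)\,e^{2-q}\le\frac{16m(p+q)}{n^2}.
\]
There are at most $n-1\le n^2/4$ such columns, and $4mq\le\lambda$. Therefore
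\begin{equation}\label{null}
\sum_{i\notin S}b_i\le\tfrac12\sqrt{\mu_\infty},\qquad\sum_{i\notin S}v_i\le4\mu_\infty p+\lambda .
\end{equation}

\emph{Conclusion.}
Insert \eqref{signal} and \eqref{null} in \eqref{bv}, and use $s\ge1$ and $(a+b)^2\le2a^2+2b^2$:
\begin{align}
\E\big\|\LGHT-\bL(\bfM)\big\|_2^2
&\le5\mu_\infty sp+\lambda+s^2\Big(\big(\lambda+\mu_\infty\sqrt{2p}\big)^{1/2}+\tfrac72\sqrt{\mu_\infty}\Big)^2\notag\\
&\le5\mu_\infty sp+s^2\big(3\lambda+28\mu_\infty\sqrt p\big).\label{final}
\end{align}
The theorem follows, because $3\lambda\le120\,\mu_\infty\sqrt p\,\log^{3/2}(2np)$ and $28\le50\log^{3/2}2$.
\end{proof}

\section{A lower bound on the risk when the background is weak}\label{sec:lower}

This section is not used in the proof of Theorem~\ref{main}. It shows that a condition on $\mu_\infty$ alone does not suffice for the original threshold.

\begin{proposition}\label{counter}
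Let $p=s=1$, $\sigma=1$, $\mu_0=1$ and $\mu_1=13\log(2n)$. Then \eqref{C} holds for $a=\mu_\infty$, and \eqref{CDbound} is of order $\log^{5/2}n$. Nevertheless, with the original threshold $\lambda=40\log^{3/2}(2n)$, the risk of the estimator \eqref{GHT} is at least $n^{2-o(1)}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Condition \eqref{C} holds because $\mu_\infty=13\log(2n)\ge1$ and $0.9\cdot13^{3/2}>40$. An index $i$ is selected if and only if $(X_i-1)^2-X_i\ge\lambda$. The value $X_i=0$ is never selected, so all the terms of the sum \eqref{GHT} are nonnegative. The value $k=\lceil\sqrt\lambda\,\rceil+3$ is selected, since $(k-1)^2-k\ge(k-3)^2\ge\lambda$. Each of the $n-1$ background observations equals $k$ with probability $e^{-1}/k!$. As $k=O(\log^{3/4}n)$, we have $k\log k=o(\log n)$, and thus
\[
\E\LGHT\ge(n-1)\,e^{-1}k^{-k}=n^{1-o(1)}.
\]
Since $\bL(\bfM)=O(\log n)$, the squared bias is at least $n^{2-o(1)}$.
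\end{proof}

\section{Concluding remarks and outlook}\label{sec:conc}

Up to \eqref{final}, the proof uses the value of $\lambda$ only through \eqref{lam}. Under \eqref{cond}, one may therefore take the smaller threshold $\lambda=11m(\sqrt{pq}+q)$, where $q=2\log(2n)$. For general $\sigma$, inequality \eqref{final} then gives
\[
\E\big\|\LGHT-\bL(\bfM)\big\|_2^2\le\mu_\infty\sigma^2\Big(5sp+s^2\big(33\sqrt{pq}+33q+28\sqrt p\big)\Big).
\]
So the factor $\sqrt p\,\log^{3/2}(2np)$ in \eqref{CDbound} can be replaced, up to a constant, by $\sqrt{p\log(2n)}+\log(2n)$. This is the type of rate obtained for Gaussian noise in \citet[Theorem~2]{CDGauss}.

We have not determined the exact value of $\|\bmu_0\|_\infty/\sigma^2$ at which the original threshold starts to work. The value $6\log(2n)$ is enough by Theorem~\ref{main}, and the value $1$ is not by Proposition~\ref{counter}. We also do not address the gap between the upper bound and the minimax lower bounds of \citet{CD}.

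\section{Proof of the lemma}\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem}]
Put $\bxi=\eeta-\bnu$. Shifting the index in the Poisson series shows that, for every $f$ of polynomial growth,
\begin{equation}\label{chen}
\E[\eta_jf(\eeta)]=\nu_j\,\E[f(\eeta+\be_j)].
\end{equation}
We have $W=\sum_j\{\eta_j(\xi_j-1)-\nu_j\xi_j\}$. Replacing $\eeta$ by $\eeta+\be_j$ turns $\xi_j-1$ into $\xi_j$, and $W$ into $W+2\xi_j$. Hence, for every $\varphi$ of polynomial growth, \eqref{chen} gives
\begin{equation}\label{ibp}
\E[W\varphi(W)]=\sum_{j=1}^p\nu_j\,\E\big[\xi_j\{\varphi(W+2\xi_j)-\varphi(W)\}\big].
\end{equation}
The choice $\varphi(t)=t$ yields $\E W^2=2\sum_j\nu_j^2\le2p\bar\nu^2$.

Now let $w=\|W\|_{L^q}$ and $r=\|R\|_{L^q}$, which are finite, and take $\varphi(t)=t|t|^{q-2}$. Since $|\xi_j|\le R$, the mean value theorem bounds the $j$-th integrand in \eqref{ibp} by $2q\,\xi_j^2(|W|+2R)^{q-2}$. By the inequalities of H\"older and Minkowski,
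\[
w^q\le2q\bar\nu\,\E\big[R^2(|W|+2R)^{q-2}\big]\le2q\bar\nu\,r^2(w+2r)^{q-2}.
\]
This forces
\begin{equation}\label{wr}
w\le2r\sqrt{q\bar\nu}.
\end{equation}
Indeed, otherwise $(1+2r/w)^{q-2}\le e^{\sqrt{q/\bar\nu}}\le e^{1/\sqrt3}<2$, and dividing the previous display by $w^{q-2}$ gives $w^2\le4q\bar\nu r^2$, a contradiction.

In the other direction, $R^2=W+\|\bnu\|_1+\sum_j\xi_j\le|W|+p\bar\nu+\sqrt p\,R$. Take $L^{q/2}$ norms, and use $\|\cdot\|_{L^{q/2}}\le\|\cdot\|_{L^q}$, \eqref{wr} and $\bar\nu\ge1$:
\[
r^2\le w+p\bar\nu+\sqrt p\,r\le p\bar\nu+\big(2\sqrt{q\bar\nu}+\sqrt{p\bar\nu}\big)\,r .
\]
By \eqref{quad}, $r\le2\sqrt{\bar\nu}(\sqrt p+\sqrt q)$. The bound on $w$ then follows from \eqref{wr}.
\end{proof}

\end{document}
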